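\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\begin{abstract}
Clarkson and Mansfield conjectured that the non-zero roots of the Yablonskii--Vorob'ev polynomials $Q_N^{[m]}$, attached to the $m$-th member of the Painlev\'e II hierarchy, are simple. This is classical for $m=1$. We prove it for $m=2$ and $m=3$ and all $N$. We write these polynomial tau-functions as coefficients of a generating function defined over the $2$-adic integers, and compute the action of Frobenius on the zeros of the wave function. The conjecture remains open for $m\ge4$.
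\end{abstract}

\title[Simple roots of Yablonskii--Vorob'ev polynomials]{Simple roots of the Yablonskii--Vorob'ev polynomials for the second and the third members of the Painlev\'e II hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

In \cite{Ya} and \cite{Vo} A.\,I.\,Yablonskii and A.\,P.\,Vorob'ev expressed the rational solutions of the second Painlev\'e equation through one sequence of polynomials $Q_N(z)$. K.\,Kajiwara and Y.\,Ohta \cite{KO} identified them with staircase Schur polynomials in which only the times $t_1$ and $t_3$ are non-zero. P.\,A.\,Clarkson and E.\,L.\,Mansfield \cite{CM} introduced the analogous polynomials $Q_N^{[m]}(z)$ for the $m$-th member of the Painlev\'e II hierarchy, an equation of order $2m$. Here the time $t_{2m+1}$ takes the place of $t_3$; see also \cite{DK}, \cite{BBB}. For $m=1$ all roots are simple \cite{FOU}, \cite{Ta}. For $m\ge2$ the local theory of the equation allows multiple roots, and the origin is one for infinitely many $N$. The conjecture of Clarkson and Mansfield says that all other roots are simple.

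More recently B.\,Yang and J.\,Yang \cite{YY} showed that the roots of $Q_N^{[m]}$ govern the shape of high order rogue waves of the nonlinear Schr\"odinger equation. Their description assumes the conjecture. C.\,Wu and G.\,Zhang \cite{WZ} studied the roots of a wider family of Wronskians, for which they state the simplicity of non-zero roots as a conjecture. To our knowledge, there was no $m\ge 2$ for which the statement had been proved for all $N$.

We prove the conjecture for $m=2$ and $m=3$ and all $N$ (Theorems \ref{thm2} and \ref{thm3}). In both cases we show that two consecutive polynomials have no common root other than zero. For $m\ge4$ we do not prove the conjecture, and obtain only a weaker statement for even $m$.

V.\,G.\,Kac, N.\,Rozhkovskaya and J.\,van de Leur \cite{KRL} view a polynomial tau-function as a coefficient of a generating function $\prod_{i<j}(y_j-y_i)\prod_iA_i(y_i)H(y_i)$, in which the multipliers $A_i$ shift the times. An even multiplier does not change the staircase coefficient. We use this freedom to replace $H$ by a product of Artin--Hasse exponentials, which makes the tau-functions and their wave functions $2$-adically integral. Multiple roots do occur modulo $2$. We show that they split modulo $4$ when $m=2$, and modulo $16$ at the latest when $m=3$. Artin--Hasse exponentials were brought into the theory of tau-functions by G.\,W.\,Anderson \cite{An}, and obstructions coming from a lift of Frobenius are familiar from the work of A.\,Buium \cite{Bu}. For $m=1$, congruences for the coefficients of $Q_N$ were found in \cite{KaO} and \cite{Ro}.

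Section \ref{Sec1} fixes the normalization and recalls the $2$-adic facts that we need. Section \ref{Sec2} introduces the integral generating function and describes the polynomials on one residue disc. The case $m=2$ is treated in Section \ref{Sec3}, and the case $m=3$ in Section \ref{Sec4}.

A prime always means $\partial/\partial z$, and $\Wr$ is the Wronskian with respect to $z$. We write $\lambda=u^2$ and $\theta=u\,\partial/\partial u$. The even and the odd parts of a series $G(u)$ are denoted by $G_+$ and $G_-$.

\section{Yablonskii--Vorob'ev polynomials and $2$-adic integers: overview}\label{Sec1}

\subsection{Yablonskii--Vorob'ev polynomials}
Fix $m\ge2$, and let $M=2m+1$. Put
\[
H(u)=\exp\Big(zu+\frac{u^M}{M}\Big)=\sum_{j\in\bZ}h_j(z)u^j,\qquad P(u)=zu+u^M.
\]
Then $\theta H=PH$ and $h_j'=h_{j-1}$. Define $\tau_{-1}=\tau_0=1$ and
\begin{equation}\label{deftau}
\tau_N(z)=\det[h_{2i-j}]_{i,j=1,\dots,N}=\Wr(h_1,h_3,\dots,h_{2N-1}),\qquad N\ge1.
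\end{equation}
This is the Schur polynomial of the partition $(N,N-1,\dots,1)$ at $t_1=z$, $t_M=1/M$, with all other times equal to zero. The polynomial $Q_N^{[m]}$ is the monic multiple of the same determinant, built from $\exp(zu-2^{2m}u^M/M)$; see \cite{BBB}, \cite{YY}. Rescaling $u$, we get
\[
Q_N^{[m]}(z)=\mathrm{const}\cdot\tau_N(z/\gamma),\qquad \gamma^M=-2^{2m}.
\]
So it is enough to study the roots of $\tau_N$. The next lemma is well known, cf. \cite{AM}.

\begin{lemma}\label{basic}
\begin{enumerate}[label=\alph*)]
\item For $N\ge0$,
\begin{equation}\label{rec}
\tau_{N+1}'\tau_{N-1}-\tau_{N+1}\tau_{N-1}'=\tau_N^2 .
\end{equation}
\item The degree of $\tau_N$ is $N(N+1)/2$, and its leading coefficient is the inverse of an odd integer.
\item If $\zeta^M=1$, then $\tau_N(\zeta z)=\zeta^{N(N+1)/2}\tau_N(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Let $\mathbf h=(h_1,\dots,h_{2N-1})$. Since $h_j'=h_{j-1}$ and $h_0=1$,
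\begin{equation}\label{wr1}
\Wr(\mathbf h,1)=(-1)^N\tau_{N-1},\qquad \Wr(\mathbf h,1,h_{2N+1})=(-1)^N\tau_N .
\end{equation}
Now use Jacobi's identity $\Wr(\Wr(\mathbf h,f),\Wr(\mathbf h,g))=\Wr(\mathbf h)\Wr(\mathbf h,f,g)$ with $f=1$ and $g=h_{2N+1}$.

b) The top term of $\tau_N$ is $\Wr(z,z^3/3!,\dots)=c_Nz^{N(N+1)/2}$, where $c_N\neq0$. By a) we have $(2N+1)c_{N+1}c_{N-1}=c_N^2$, whence $c_N^{-1}=\prod_{j\le N}(2j-1)!!$.

c) This follows from $h_j(\zeta z)=\zeta^jh_j(z)$.
\end{proof}

Identity \eqref{rec}, taken with the index $N+1$ or $N-1$, has the following consequence.
\begin{equation}\label{simple}
\text{\it A root of $\tau_N$ is simple unless it is a root of both $\tau_{N-1}$ and $\tau_{N+1}$.}
\end{equation}
We will see that $\tau_N$ can be reduced modulo $2$. Statement \eqref{simple} holds for the reductions as well.

\subsection{Digression on $2$-adic integers \cite{Ko}}
Let $\cO$ be the ring of integers of the completed maximal unramified extension of $\mathbb Q_2$. Its maximal ideal is $2\cO$, and its residue field is $\overline{\bF}_2$. Since $\tau_N$ has rational coefficients, we may look for its roots in an algebraic closure of the field of fractions of $\cO$. We denote by $v$ the valuation of this field with $v(2)=1$. An element of $\cO$ is called \emph{even} if it lies in $2\cO$.

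Let $\sigma$ be the inverse of the Frobenius automorphism of $\cO$, so that
\[
\sigma(x)^2\equiv x\pmod 2,\qquad x\in\cO .
\]
Recall that the Artin--Hasse exponential
\[
E(t)=\exp\Big(\sum_{r\ge0}\frac{t^{2^r}}{2^r}\Big)
\]
has coefficients in $\bZ_2$. The following congruences are due to B.\,Dwork.

\begin{lemma}\label{dwork}
Let $p_j=u_1^j+\dots+u_n^j$ be the power sums of the roots of a monic polynomial over $\cO$. Then for $j\ge1$
\[
p_{2j}\equiv p_j^2\pmod 2,\qquad \sigma(p_{2j})\equiv p_j\pmod{2j}.
\]
\end{lemma}

\begin{proof}
The first congruence is clear. Let $g(t)=\prod_i(1-u_it)\in\cO[t]$. Then $\sigma(g)(t)^2\equiv g(t^2)$ modulo $2$. Hence the logarithm of $\sigma(g)(t)^2/g(t^2)$ lies in $2\cO[[t]]$. Its coefficient of $t^{2j}$ equals $(p_j-\sigma(p_{2j}))/j$.
\end{proof}

\section{Generating functions and reduction modulo $2$}\label{Sec2}
In this section $m\ge 2$ is arbitrary, except in Proposition \ref{reduce}. We attach a monic polynomial $w$ of degree $m$ to each root of $\tau_N$ modulo $2$, and we express the behavior of the tau-functions near this root through the coefficients of $w$.

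\subsection{An integral generating function}
For a power series $G(u)=\sum g_ju^j$, let $T_N[G]$ be the coefficient of $y_1y_2^3\cdots y_N^{2N-1}$ in
\begin{equation}\label{gen}
\prod_{1\le i<j\le N}(y_j-y_i)\prod_{i=1}^NG(y_i).
\end{equation}
Expanding the Vandermonde determinant, as in \cite[Theorem 3.1]{KRL}, we get $T_N[G]=\det[g_{2i-j}]$. In particular, $\tau_N=T_N[H]$. Put
\[
F(u)=E(zu)\,E(u^M/M)\in\bZ_2[z][[u]].
\]
Then $F=CH$, where $C$ is an even series with $C(0)=1$. Since $H(u)H(-u)=1$, we have $C^2=F(u)F(-u)$.

\begin{proposition}\label{integral}
\begin{enumerate}[label=\alph*)]
\item We have $\tau_N=T_N[F]\in\bZ_2[z]$, and every root $z$ of $\tau_N$ satisfies $v(z)\ge0$.
\item Let $a$ belong to a field which is a $\bZ_2$-algebra. Then $\tau_N(a)=0$ if and only if there is a polynomial $B(u)\ne0$ of degree less than $N$ such that $(BF)_-=O(u^{2N+1})$ at $z=a$.
\end{enumerate}
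\end{proposition}

\begin{proof}
Multiplication of $G$ by $C$ adds to each row of the matrix $[g_{2i-j}]$ a combination of the preceding rows. So $T_N[F]=T_N[H]$, and a) follows from Lemma \ref{basic}\,b). The $i$-th row of the matrix for $F$, applied to the vector of coefficients of $B$, gives the coefficient of $u^{2i-1}$ in $BF$. This proves b).
\end{proof}

\subsection{The wave function}
Fix $n\ge0$. We add to \eqref{gen} one more variable $u$, and leave it unexpanded. Namely, let $\tau_nA(u)$ be the coefficient of $y_1y_2^3\cdots y_n^{2n-1}$ in
\[
\prod_{1\le i<j\le n}(y_j-y_i)\prod_{i=1}^n(u-y_i)H(y_i).
\]
This is the determinant with the rows $(h_{2i-1},h_{2i-2},\dots,h_{2i-1-n})$, $i=1,\dots,n$, and the last row $(1,u,\dots,u^n)$. Hence the \emph{wave function} $\psi=AH$ is given by
\[
\psi=\cK H,\qquad\text{where}\quad \cK f=\Wr(h_1,\dots,h_{2n-1},f)/\tau_n .
\]
Since $\cK$ annihilates $h_1,\dots,h_{2n-1}$, we can write
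\[
\psi=\sum_{j\ge0}\psi_ju^j,\qquad \psi_-=u^{2n+1}\chi,\qquad \chi=\sum_{j\ge0}\chi_j\lambda^j,\qquad \chi_j=\cK h_{2n+2j+1}.
\]

\begin{proposition}\label{wave}
\begin{enumerate}[label=\alph*)]
\item The polynomial $A$ is monic of degree $n$, its coefficients lie in $\bZ_2[z,1/\tau_n]$, and $A(0)=(-1)^n\tau_{n-1}/\tau_n$.
\item We have $\tau_{n+j}/\tau_n=\Wr(\chi_0,\dots,\chi_{j-1})$ for $j\ge1$.
\item We have $\chi''=(\lambda-U)\chi$ for some $U\in\mathbb Q[z,1/\tau_n]$, and $\psi_+\chi'-\psi_+'\chi=(-1)^n$.
\item There is a polynomial $w=\lambda^m+w_1\lambda^{m-1}+\dots+w_m$ over $\bZ_2[z,1/\tau_n]$ such that
\begin{equation}\label{defw}
\psi_+\theta\psi_--\psi_-\theta\psi_+=(-1)^nu^{2n+1}w(\lambda).
\end{equation}
If $A=\prod_{i=1}^n(u-u_i)$, then
\begin{equation}\label{pf}
\frac{\lambda^nw(\lambda)}{\prod_i(\lambda-u_i^2)}=\lambda^m+z+\sum_{i=1}^n\frac{u_i}{\lambda-u_i^2}.
\end{equation}
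\end{enumerate}
\end{proposition}

\begin{proof}
a) The row operations of Proposition \ref{integral} allow us to replace $H$ by $F$ in the determinant for $\tau_nA$. The value $A(0)=\cK1$ is given by \eqref{wr1}.

b) This is the identity $\Wr(\cK f_1,\dots,\cK f_j)=\Wr(h_1,\dots,h_{2n-1},f_1,\dots,f_j)/\tau_n$.

c) The operator $\partial_z^2$ preserves the kernel of $\cK$. Therefore $\cK\partial_z^2=(\partial_z^2+U)\cK$ for some $U$, and $\psi''=(\lambda-U)\psi$. Next,
\[
\psi_+\psi_-'-\psi_+'\psi_-=A_+A_-'-A_+'A_-+u(A_+^2-A_-^2).
\]
The right-hand side is a polynomial with the leading term $(-1)^nu^{2n+1}$, and the left-hand side is $O(u^{2n+1})$. So both are equal to $(-1)^nu^{2n+1}$.

d) In the same way,
\begin{equation}\label{wA}
\psi_+\theta\psi_--\psi_-\theta\psi_+=A_+\theta A_--A_-\theta A_++P\,(A_+^2-A_-^2)
\end{equation}
is an odd polynomial with the leading term $(-1)^nu^{2n+M}$, and it is $O(u^{2n+1})$. This gives \eqref{defw}. With $A^*(u)=A(-u)$, the right-hand side of \eqref{wA} equals $\frac12(A^*\theta A-A\,\theta A^*)+PAA^*$. Dividing it by $uAA^*=(-1)^nu\prod_i(\lambda-u_i^2)$, we get \eqref{pf}.
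\end{proof}

\subsection{Tau-functions on a residue disc}\label{disc}
Let $a\in\overline{\bF}_2$ and $n\ge0$ be such that
\[
\tau_n(a)\neq0,\qquad\tau_{n+1}(a)=0 .
\]
By \eqref{rec} we have $\tau_{n+1}'(a)\tau_{n-1}(a)\ne0$. Hence $\tau_{n+1}$ has exactly one root $z_0$ with the residue $a$, and $z_0\in\cO$ by Hensel's lemma. From now on $A$ and $w$ are taken at $z=z_0$. Their coefficients lie in $\cO$, and $A(0)$ is a unit. Since $\chi_0=\tau_{n+1}/\tau_n$ vanishes at $z_0$, formula \eqref{defw} gives $w_m=0$. Define
\[
k=\text{the order of vanishing of $w\bmod 2$ at $\lambda=0$},\qquad 1\le k\le m .
\]
The next lemma is a form of the block structure of the Pad\'e table \cite{Gr}.

\begin{lemma}\label{block}
We have $\tau_{n+2k}(a)\ne0$.
\end{lemma}

\begin{proof}
Let $G=AF=C\psi$. As $C$ is even, \eqref{defw} gives
\begin{equation}\label{wG}
G_+\theta G_--G_-\theta G_+=(-1)^nu^{2n+1}w(\lambda)F(u)F(-u).
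\end{equation}
We reduce modulo $2$ for the rest of the proof. Since $G_+(0)\ne0$ and the order of $G_-$ is odd, this order equals $2n+2k+1$.

The polynomials $A_+$ and $A_-$ are coprime. Indeed, their greatest common divisor $D$ is a polynomial in $\lambda$ with $D(0)\ne0$, so $(FA/D)_-=O(u^{2n+1})$. If $D$ were not constant, Proposition \ref{integral}\,b) would give $\tau_n(a)=0$.

Suppose that $\tau_{n+2k}(a)=0$. Then there is $B\ne0$ of degree at most $n+2k-1$ with $(BF)_-=O(u^{2n+4k+1})$. We have
\[
(A_+B_--A_-B_+)(F_+^2-F_-^2)=G_+(BF)_--G_-(BF)_+=O(u^{2n+2k+1}).
\]
The first factor on the left has degree at most $2n+2k-1$, so it vanishes. Hence $B=DA$ for an even polynomial $D\neq0$ of degree less than $2k$. Then the order of $(BF)_-=DG_-$ is less than $2n+4k+1$, a contradiction.
\end{proof}

Put $z=z_0+\ve$ and
\[
\phi_j=\tau_{n+j}/\tau_n\in\cO[[\ve]].
\]
These series converge for $v(\ve)>0$. By \eqref{rec} they satisfy
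\begin{equation}\label{recphi}
\phi_2'=\phi_1^2,\qquad(\phi_3/\phi_1)'=(\phi_2/\phi_1)^2 .
\end{equation}

\begin{lemma}\label{local}
\begin{enumerate}[label=\alph*)]
\item There are units $U_1,U_2$ of $\cO[[\ve]]$ and a unit multiple $f$ of $w_{m-1}$ such that
\[
\phi_1=\ve\,U_1,\qquad\phi_2=f+\ve^3U_2 .
\]
\item If $w_{m-1}$ is even, then $\phi_3'(z_0)$ is congruent modulo $2w_{m-1}$ to a unit multiple of $w_{m-2}$ (where $w_0=1$).
\end{enumerate}
\end{lemma}

\begin{proof}
The formula for $\phi_1$ says that $a$ is a simple root of $\tau_{n+1}$. The form of $\phi_2$, with $f=\phi_2(z_0)$, follows from \eqref{recphi}. It remains to compute $\phi_2(z_0)$ and $\phi_3'(z_0)$.

At $z=z_0$ write
\[
\chi/\chi'=e_1\lambda+e_2\lambda^2+\cdots,\qquad \kappa:=(-1)^n\psi_+\chi=\kappa_1\lambda+\kappa_2\lambda^2+\cdots,
\]
and let $\beta=\chi_0'(z_0)=U_1(0)$. The Wronskians of Proposition \ref{wave}\,b) do not change if $\chi$ is multiplied by a series in $\lambda$ with constant coefficients and constant term $1$. So we may compute them assuming that $\chi'=\beta$ and $\chi=\beta(e_1\lambda+e_2\lambda^2+\cdots)$ at $z_0$. Since $\chi'''=(\lambda-U)\chi'-U'\chi$, we obtain
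\[
\phi_2(z_0)=-\beta^2e_1,\qquad
\phi_3'(z_0)=\beta^3\det\begin{pmatrix}0&e_1&e_2\\1&0&0\\0&1&0\end{pmatrix}=\beta^3e_2 .
\]
For the original $\chi$, Proposition \ref{wave}\,c) gives $\chi/\chi'=\kappa/(1+\kappa\psi_+'/\psi_+)$. Thus
\[
e_1=\kappa_1,\qquad e_2=\kappa_2-\kappa_1^2\,\psi_0'/\psi_0 .
\]
Formula \eqref{defw} can be rewritten as $w=(2n+1+\theta)\kappa-2\kappa\,\theta\psi_+/\psi_+$. Thus
\[
w_{m-1}=(2n+3)\kappa_1,\qquad w_{m-2}=(2n+5)\kappa_2-4\kappa_1\psi_2/\psi_0 .
\]
Here $\psi_0=A(0)$ is a unit and $\psi_0'\in\cO$. Also $2\psi_2\in\cO$, because $h_1=z$ and $h_2=z^2/2$. Both claims follow.
\end{proof}

Let $p_j$ be the power sums of the roots $u_i$ of $A$, and let $\omega_j$ be the power sums of the roots of $w$.

\begin{lemma}\label{sums}
We have $p_{2j}=\omega_j$ for $1\le j<m$, and
\[
p_{2m}=\omega_m+mz_0,\qquad p_{2j}=\omega_j+j\,p_{2j-M}\quad\text{for}\quad m<j<2m .
\]
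\end{lemma}

\begin{proof}
With $s=1/\lambda$, identity \eqref{pf} reads
\[
\frac{s^mw(1/s)}{\prod_i(1-u_i^2s)}=1+z_0s^m+\sum_{j\ge0}p_{2j+1}s^{m+1+j}.
\]
Take the logarithms of both sides modulo $s^{2m}$.
\end{proof}

We can now say where a counterexample to the conjecture would have to lie.

\begin{proposition}\label{reduce}
Let $m\in\{2,3\}$, and let $z_*\neq0$ be a common root of $\tau_N$ and $\tau_{N+1}$, where $N$ is the least index with this property. Let $a$ be the residue of $z_*$, and let $n<N$ be the largest index with $\tau_n(a)\ne0$. Define $z_0$, $w$ and $k$ as above. Then
\begin{enumerate}[label=\alph*)]
\item $\tau_{N-1}(z_*)\ne0$ and $\tau_{N+2}(z_*)=0$;
\item $k\ge2$ and $n+1\le N\le n+2k-3$;
\item $z_0$ is a unit.
\end{enumerate}
\end{proposition}

\begin{proof}
a) The first claim holds by the choice of $N$. So $\tau_N'(z_*)\neq0$ by \eqref{simple}. Then \eqref{rec}, with the index $N+1$, gives $\tau_{N+2}(z_*)=0$.

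b) The polynomials $\tau_{n+1},\dots,\tau_{N+2}$ vanish at $a$. By Lemma \ref{block}, $N+2<n+2k$.

c) By a) and b), $z_*$ is a root of $\tau_{n+1}$, of $\tau_{n+2}$, or, if $N=n+3$ and $k=3$, of $\tau_{n+5}$. By Lemma \ref{local}\,a), each of the first two polynomials has at most three roots with the residue $a$. In the last case $\tau_{n+6}(a)\ne0$, so $\tau_{n+5}$ has only one such root. If $a=0$, Lemma \ref{basic}\,c) gives $M\ge5$ distinct roots $\zeta z_*$ with the residue $a$. Hence $a\neq0$.
\end{proof}

\section{The second member of the hierarchy}\label{Sec3}
For $m=2$ a single congruence of Lemma \ref{dwork} is enough.

\subsection{Roots of $Q_N^{[2]}$}

\begin{theorem}\label{thm2}
Let $N\ge1$.
\begin{enumerate}[label=\alph*)]
\item The polynomials $Q_N^{[2]}$ and $Q_{N+1}^{[2]}$ have no common non-zero root.
\item All non-zero roots of $Q_N^{[2]}$ are simple.
\end{enumerate}
\end{theorem}

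\begin{proof}
a) Suppose that the statement fails, and use the notation of Proposition \ref{reduce}. Then $k=2$ and $N=n+1$. So $z_*=z_0$ and $\phi_2(z_0)=0$. By Lemma \ref{local}\,a) we have $w_1=0$, that is, $w=\lambda^2$. Lemma \ref{sums} gives
\[
p_2=0,\qquad p_4=2z_0 .
\]
But $\sigma(p_4)\equiv p_2\pmod4$ by Lemma \ref{dwork}. Hence $z_0$ is even, which contradicts Proposition \ref{reduce}\,c).

b) This follows from a) and \eqref{simple}.
\end{proof}

\subsection{Remarks and corollaries}
\begin{enumerate}[label=\alph*)]
\item Theorem \ref{thm2} fails modulo $2$. Take $m=2$, $z=1$ and $B=u^5+u^3+u+1$ over $\bF_2$. The right-hand side of \eqref{wA}, with $B$ in place of $A$, equals $u^{15}$. As in \eqref{wG}, it follows that $(BF)_-=O(u^{15})$. By Proposition \ref{integral}\,b), applied to $B$ and $u^2B$, the polynomials $\tau_6$, $\tau_7$, $\tau_8$ all vanish at $1$ modulo $2$.

\item For every even $m$, no $2m-1$ consecutive polynomials $Q_N^{[m]}$ have a common non-zero root. Indeed, let $z_*\ne0$ be a root of $\tau_{n+1},\dots,\tau_{n+2m-1}$, and let $a$ be its residue. By Lemma \ref{block}, at most $2m-1$ consecutive tau-functions vanish at $a$, so $\tau_n(a)\neq0$ and $z_*=z_0$. As $\tau_{n+1}$ has only one root with the residue $a$, Lemma \ref{basic}\,c) shows that $z_0$ is a unit. The proof of Lemma \ref{block} works also in characteristic zero, where it gives $w=\lambda^m$. Then $p_m=0$ and $p_{2m}=mz_0$ by Lemma \ref{sums}. This contradicts Lemma \ref{dwork} with $j=m$.
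\end{enumerate}

\section{The third member of the hierarchy}\label{Sec4}
In this section $m=3$, so that $P=zu+u^7$ and $w=\lambda^3+w_1\lambda^2+w_2\lambda$. We keep the notation of Section \ref{disc}, and write $z$ for $z_0$ in Sections \ref{frob} and \ref{val}. Lemma \ref{sums} gives
\begin{equation}\label{psums}
p_2=-w_1,\quad p_4=w_1^2-2w_2,\quad p_6=\omega_3+3z_0,\quad p_8=\omega_4+4p_1,\quad p_{10}=\omega_5+5p_3,
\end{equation}
where $\omega_4=w_1^4-4w_1^2w_2+2w_2^2$. When $k=3$, the congruences of Lemma \ref{dwork} that we used so far give no contradiction. We refine them by computing the action of $\sigma$ on each root $u_i$.

\subsection{Action of Frobenius on the zeros of the wave function}\label{frob}
In Sections \ref{frob} and \ref{val} we assume that $z$ is a unit and $k=3$. Thus $w_1$, $w_2$ and all $\omega_j$ are even.

\begin{lemma}\label{first}
We have $p_1\in2\cO$, $p_4\in8\cO$ and $w_1,w_2\in4\cO$. Moreover, $p_3^2\equiv z$ and $p_5^2\equiv p_3$ modulo $2$, so $p_3$ and $p_5$ are units.
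\end{lemma}

\begin{proof}
We use \eqref{psums} and Lemma \ref{dwork}. Modulo $2$ we have $p_1^2\equiv p_2\equiv0$, $p_3^2\equiv p_6\equiv z$ and $p_5^2\equiv p_{10}\equiv p_3$. Since $p_4\in4\cO$, we get $p_2\in4\cO$, that is, $w_1\in4\cO$. Since $p_8=\omega_4+4p_1\in8\cO$, we get $p_4\in8\cO$. Hence $w_2\in4\cO$.
\end{proof}

For a polynomial $g(u)$ put $\langle g\rangle=\sum_ig(u_i)$, and let
\[
B_j=\langle u^jP\rangle=zp_{j+1}+p_{j+7}.
\]

\begin{proposition}\label{frobenius}
Suppose that $w_1,w_2\in2^r\cO$, where $r=2$ or $r=3$. Then the roots $u_i$ are units of $\cO$, pairwise distinct modulo $2$, and the following holds.
\begin{enumerate}[label=\alph*)]
\item For $j\ge1$,
\begin{equation}\label{Bj}
B_j\equiv\frac12\Big((j+7)p_j-\sum_{s=1}^{j-1}p_sp_{j-s}\Big)\pmod{2^r}.
\end{equation}
\item There is $c\in\cO$ such that, for $\xi(u)=u^7P(u)+p_3u^4+c$ and all $i$,
\begin{equation}\label{lift}
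\sigma(u_i^2)\equiv u_i\big(1+2P(u_i)+4\xi(u_i)\big)\pmod{2^r}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $V(\lambda)=\lambda^nw(\lambda)$, so that $V\equiv\lambda^{n+3}$ modulo $2^r$. The roots $u_i$ have valuation zero, because $A(0)$ is a unit. Clear the denominators in \eqref{pf} and put $\lambda=u_i^2$. We get $u_i\prod_{j\ne i}(u_i^2-u_j^2)=V(u_i^2)$. Hence the $u_i$ are distinct modulo $2$, they lie in $\cO$ by Hensel's lemma, and
\begin{equation}\label{prod}
\prod_{j\ne i}(u_i^2-u_j^2)\equiv u_i^{2n+5}\pmod{2^r}.
\end{equation}
Fix $i$, and let $c_1,c_2$ be the first two elementary symmetric functions of the numbers $u_i/(u_i-u_j)$, $j\ne i$. The logarithmic derivative of the same identity at $\lambda=u_i^2$ shows that $P(u_i)+c_1$ is the value of $\lambda V^{-1}dV/d\lambda$ at this point. Thus
\begin{equation}\label{bethe}
c_1\equiv n+3-P(u_i)\pmod{2^r}.
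\end{equation}

a) Multiply \eqref{bethe} by $u_i^j$ and sum over $i$. The left-hand side becomes
\[
\sum_{i<l}\frac{u_i^{j+1}-u_l^{j+1}}{u_i-u_l}=(n-1)p_j+\frac12\Big(\sum_{s=1}^{j-1}p_sp_{j-s}-(j-1)p_j\Big),
\]
and the right-hand side becomes $(n+3)p_j-B_j$. This is \eqref{Bj}.

b) We first find $c_2$ modulo $2$. Let $A_s=\frac1{s!}\,d^sA/du^s\in\cO[u]$. Then $c_1=uA_2/A_1$ and $c_2=u^2A_3/A_1$ at $u=u_i$. By \eqref{bethe}, the polynomial $u^2A_2+(P+n+1)uA_1$ vanishes modulo $2$ at all roots of $A$. These roots are simple, so
\begin{equation}\label{ode}
u^2A_2+(P+n+1)uA_1\equiv ZA\pmod 2
\end{equation}
for a polynomial $Z(u)$ with $Z(0)=0$. At infinity we have $uA_1/A=\sum_{s\ge0}p_su^{-s}$, where $p_0=n$, and $u^2A_2/A$ is bounded. Therefore, by \eqref{psums} and Lemma \ref{first},
\begin{equation}\label{Z}
Z\equiv nzu+\sum_{s=0}^6p_su^{7-s}\equiv nu^7+p_3u^4+p_5u^2+(n+1)zu\pmod 2 .
\end{equation}
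Differentiate \eqref{ode} with respect to $u$ and put $u=u_i$. Since $\theta P\equiv P$, we get $c_2\equiv n+1+Z(u_i)$ modulo $2$.

Below $P$ and $Z$ are evaluated at $u_i$, and the symbol $*$ stands for elements of $\cO$ which do not depend on $i$. Put
\[
\nu_i=\sigma(u_i^2),\qquad y=\frac{\nu_i}{u_i},\qquad R=\prod_{j\ne i}\frac{u_i+u_j}{u_i-u_j},\qquad S=\prod_{j\ne i}\frac{\nu_i-\nu_j}{u_i-u_j}.
\]
We have $y\equiv S\equiv1$ modulo $2$. Each factor of $R$ equals $2u_i/(u_i-u_j)-1$, so
\[
R\equiv(-1)^{n-1}(1-2c_1+4c_2)\equiv(-1)^{n-1}(2n-1+2P+4Z)\pmod 8 .
\]
As $(-1)^{n-1}(2n-1)\equiv1$ modulo $4$, this gives $R\equiv1+2P+4((n+1)P+Z+*)$ and
\begin{equation}\label{R}
R^{-1}\equiv1+2P+4(P^2+nP+Z+*)\pmod 8 .
\end{equation}
Square \eqref{prod} and apply $\sigma$. We get $\prod_{j\neq i}(\nu_i-\nu_j)^2\equiv\nu_i^{2n+5}$. Dividing this by \eqref{prod}, we obtain
\begin{equation}\label{y}
y^{2n+5}\equiv S^2R^{-1}\pmod{2^r}.
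\end{equation}
Since $y^2\equiv S^2\equiv1$ modulo $4$, it follows that $y\equiv1+2P$ modulo $4$. This proves b) for $r=2$.

Let $r=3$. We now know that $\nu_j\equiv u_j+2(zu_j^2+u_j^8)$ modulo $4$ for all $j$. Hence $S\equiv1+2D$ modulo $4$, where by \eqref{Z}
\[
D=\sum_{j=1}^n\big(z(u_i+u_j)+(u_i+u_j)^7\big)\equiv Z+p_7\pmod 2 .
\]
Here the term with $j=i$ is even, and all binomial coefficients $\binom7s$ are odd. Therefore, modulo $8$,
\[
S^2\equiv1+4(Z+Z^2+*),\qquad y^{2n+4}\equiv1+4n(P+P^2).
\]
Substitute this and \eqref{R} into \eqref{y}:
\[
y\equiv1+2P+4\big((n+1)P^2+Z^2+*\big)\pmod 8 .
\]
Finally, by \eqref{Z} and Lemma \ref{first}, modulo $2$ we have
\[
(n+1)P^2+Z^2\equiv u^{14}+p_3^2u^8+p_5^2u^4\equiv u^7P+p_3u^4 .\qedhere
\]
\end{proof}

\subsection{Valuations of the coefficients of $w$}\label{val}

\begin{proposition}\label{three}
If $z$ is a unit and $k=3$, then $v(w_1)=v(w_2)=3$.
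\end{proposition}

\begin{proof}
Raise \eqref{lift} to the powers $1$, $2$, $4$ and sum over $i$. Under the assumption of Proposition \ref{frobenius} we obtain
\begin{align}
\sigma(p_2)&\equiv p_1+2B_1+4\langle u\xi\rangle&&\pmod{2^r},\label{s1}\\
\sigma(p_4)&\equiv p_2+4B_2+4\langle u^2P^2\rangle+8\langle u^2\xi\rangle&&\pmod{2^{r+1}},\label{s2}\\
\sigma(p_8)&\equiv p_4+8B_4+24\langle u^4P^2\rangle+16\langle u^4\xi+u^4P^4\rangle&&\pmod{2^{r+2}}.\label{s4}
\end{align}
By \eqref{Bj}, modulo $2^r$,
\begin{equation}\label{B124}
B_1\equiv4p_1,\qquad B_2\equiv\tfrac12(9p_2-p_1^2),\qquad B_4\equiv\tfrac12(11p_4-p_2^2)-p_1p_3 .
\end{equation}
Note also that $\omega_4\in32\cO$ by Lemma \ref{first}, so
\begin{equation}\label{p8}
p_8\equiv4p_1\pmod{32}.
\end{equation}

Lemma \ref{first} allows us to take $r=2$. By \eqref{B124} the numbers $B_1,B_2,B_4$ are even. So are $\langle u^2P^2\rangle$ and $\langle u^4P^2\rangle$, which are congruent to $B_1^2$ and $B_2^2$ modulo $2$. Now \eqref{s1} gives $p_1\in4\cO$, and \eqref{s2} gives $p_2\in8\cO$. By \eqref{p8} and \eqref{s4} we get $p_4\in16\cO$. Hence $w_1,w_2\in8\cO$.

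So we can take $r=3$. Modulo $4$ the power sums $p_1,p_2,p_4,p_8$ vanish, and $p_6\equiv-z$. Formula \eqref{Bj} gives, modulo $4$,
\begin{gather*}
B_1\equiv B_2\equiv B_4\equiv0,\qquad B_3\equiv p_3,\qquad B_5\equiv2p_5,\qquad B_8\equiv-p_3p_5,\\
B_9\equiv-p_3p_6\equiv zp_3,\qquad B_{11}\equiv p_{11}-p_5p_6\equiv p_{11}+zp_5=B_4\equiv0 .
\end{gather*}
Therefore
\[
\langle u^2P^2\rangle=zB_3+B_9\equiv2zp_3,\qquad\langle u^4P^2\rangle=zB_5+B_{11}\equiv2zp_5\pmod 4 .
\]
The same list shows that $\langle u^j\xi\rangle=B_{j+7}+p_3p_{j+4}+cp_j$ is even for $j=1,2,4$. Also $\langle u^4P^4\rangle\equiv B_1^4\equiv 0$ modulo $2$.

Now \eqref{s1} gives $p_1\in8\cO$, so $p_8\in32\cO$ by \eqref{p8}. Since also $p_4\in16\cO$, the congruences \eqref{s2} and \eqref{s4} become
\[
p_2\equiv8zp_3\pmod{16},\qquad p_4\equiv16zp_5\pmod{32}.
\]
By \eqref{psums}, this means that $w_1\equiv8zp_3$ and $w_2\equiv8zp_5$ modulo $16$. The elements $z$, $p_3$, $p_5$ are units.
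\end{proof}

\subsection{Roots of $Q_N^{[3]}$}

\begin{theorem}\label{thm3}
Let $N\ge1$.
\begin{enumerate}[label=\alph*)]
\item The polynomials $Q_N^{[3]}$ and $Q_{N+1}^{[3]}$ have no common non-zero root.
\item All non-zero roots of $Q_N^{[3]}$ are simple.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{simple} it is enough to prove a). Suppose that it fails, and use the notation of Proposition \ref{reduce}.

Let $k=2$, so that $w_1$ is a unit. Then $N=n+1$ and $z_*=z_0$, and Lemma \ref{local}\,a) gives $w_2=0$. By \eqref{psums},
\[
p_2=-w_1,\qquad p_4=w_1^2,\qquad p_8=w_1^4+4p_1 .
\]
Lemma \ref{dwork} gives $\sigma(w_1^2)\equiv-w_1$ modulo $4$. Squaring, we get $\sigma(w_1^4)\equiv w_1^2$ modulo $8$. Comparing this with $\sigma(p_8)\equiv p_4\pmod 8$, we see that $p_1$ is even. Then $w_1\equiv p_1^2$ is even too, a contradiction.

Let $k=3$. By Proposition \ref{three} and Lemma \ref{local},
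\begin{equation}\label{data}
\phi_1=\ve\,U_1,\qquad\phi_2=f+\ve^3U_2,\qquad v(f)=3,\qquad v(\phi_3'(z_0))=3 .
\end{equation}
Put $\ve_*=z_*-z_0$. There are three cases.

\emph{Case $N=n+1$.} Here $\ve_*=0$ and $f=\phi_2(z_*)=0$, which contradicts \eqref{data}.

\emph{Case $N=n+2$.} Since $\phi_2(z_*)=0$, we have $v(\ve_*)=1$. Write $\phi_3/\phi_1=\sum_{j\ge-1}b_j\ve^j$ with $b_j\in\cO$. By \eqref{recphi},
\[
\sum_jjb_j\ve^{j-1}=\frac{f^2+2f\ve^3U_2+\ve^6U_2^2}{\ve^2U_1^2}.
\]
Hence $b_{-1}\in64\cO$ and $b_1,b_2,b_3\in8\cO$. Since $\phi_3'(z_0)=b_0U_1(0)+b_{-1}U_1'(0)$, we get $v(b_0)=3$. Every term $b_j\ve_*^j$ with $j\ne0$ has valuation at least $4$. So $\phi_3(z_*)\ne0$, a contradiction.

\emph{Case $N=n+3$.} Here $\tau_{n+3}$, $\tau_{n+4}$, $\tau_{n+5}$ vanish at $z_*$, and $\tau_{n+2}$ does not. By Lemma \ref{block} we have $\tau_{n+6}(a)\ne0$. So $a$ is a simple root of $\tau_{n+5}$ modulo $2$, and $z_*\in\cO$. Put $\delta=z-z_*$. Then $\tau_{n+5}$ is $\delta$ times a unit of $\cO[[\delta]]$. By \eqref{rec},
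\[
(\tau_{n+4}/\tau_{n+6})'=-(\tau_{n+5}/\tau_{n+6})^2,
\]
so $\tau_{n+4}=\delta^3U_3$ for a unit $U_3$. Take the coefficient of $\delta^2$ in \eqref{rec} with the index $n+3$, and the constant term of \eqref{rec} with the index $n+2$:
\[
3U_3(0)\,\tau_{n+2}(z_*)=\tau_{n+3}'(z_*)^2,\qquad\tau_{n+3}'(z_*)\,\tau_{n+1}(z_*)=\tau_{n+2}(z_*)^2 .
\]
It follows that $\tau_{n+2}(z_*)^3=3U_3(0)\,\tau_{n+1}(z_*)^2$. Thus
\[
3\,v(\phi_2(z_*))=2\,v(\ve_*).
\]
Since $\ve_*\in2\cO$, formula \eqref{data} gives $v(\phi_2(z_*))\ge3$. Then $v(\ve_*)>1$, and \eqref{data} gives $v(\phi_2(z_*))=3$. Hence $v(\ve_*)=9/2$, which is impossible for an element of $\cO$.
\end{proof}

\subsection{Remarks and corollaries}
\begin{enumerate}[label=\alph*)]
\item The functions $\frac{d}{dz}\log\big(Q_{N-1}^{[m]}/Q_N^{[m]}\big)$ are rational solutions of the $m$-th member of the Painlev\'e II hierarchy \cite{CM}. By Theorems \ref{thm2} and \ref{thm3}, for the equations of order four and six every non-zero root of the two polynomials is a pole of this solution, with residue $1$ or $-1$.

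\item The rogue wave patterns of \cite{YY} were derived under the assumption that the non-zero roots of $Q_N^{[m]}$ are simple. For the pentagonal and the heptagonal patterns, which correspond to $m=2$ and $m=3$, this assumption holds for waves of every order.

\item The results of Section \ref{disc} up to Lemma \ref{sums} are valid for all $m$. For $k=2$, the residues of $w_1,\dots,w_{m-2}$ enter the congruences of Lemma \ref{dwork} as parameters. For $m=2$ there are no such parameters, and for $m=3$ the only one is forced to vanish. For $m\ge4$ we do not know how to derive a contradiction, and the conjecture remains open.
\end{enumerate}

\end{document}
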